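\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\FOMC}{\mathrm{FOMC}}
\newcommand{\PPone}{\#\mathrm{P}_1}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Cone}{\mathrm{C}^{1}_{=}[f]}
\newcommand{\FOtwo}{\mathrm{FO}^{2}_{=}[f]}
\newcommand{\FOfg}{\mathrm{FO}^{1}_{=}[f,g]}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\tile}{\mathrm{tile}}
\newcommand{\dir}{\mathrm{dir}}
\newcommand{\bn}{\mathbf{n}}
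\newcommand{\bm}{\mathbf{m}}
\newcommand{\bz}{\mathbf{z}}

\title{Short Cycles, Tilings, and\\ First-Order Model Counting with Unary Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ku\v{z}elka recently proved that the models on $[n]$ of a fixed sentence of $\Cone$, one-variable counting logic with one unary function and relations of any arity, can be counted in time polynomial in $n$. We give a short proof through an explicit formula. Once every element is told which atoms it must satisfy, the values of $f$ can be chosen independently, except on cycles of bounded length. One inclusion--exclusion step corrects for these cycles. The proof treats all arities at once and never decomposes the function into trees and components.

We also give short proofs of the two accompanying hardness theorems, which say that a second variable or a second unary function makes the problem $\PPone$-complete. Both follow from one lemma on tilings of a square.
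\end{abstract}

\section{Introduction}\label{sec:intro}

Why can the terms of a given counting sequence be computed quickly? By the criterion of \citet{wilf1982}, as developed by \citet{pak2018}, an algorithm that finds the $n$th term in time polynomial in $n$ already counts as an answer to an enumeration problem. The plainest explanation for such an algorithm is a formula with polynomially many simple terms. This paper supplies one for a class of problems specified in logic.

For a sentence $\varphi$, let $\FOMC(\varphi,n)$ be the number of its models with domain $[n]=\{1,\ldots,n\}$. Over relational vocabularies, polynomial-time algorithms are known for every fixed two-variable sentence \citep{vandenbroeck2011,vandenbroeck2014}, also with counting quantifiers \citep{kuzelka2021}. Three variables suffice for $\PPone$-completeness \citep{beame2015}.

\citet{kuzelka2026} extended this study to unary function symbols, which allow atoms such as $f^3(x)=x$ and $R(x,f(x),f^2(x))$. His main theorem is that every fixed sentence of $\Cone$ has a polynomial-time model count. The proof first handles unary relations. It solves a system of equations for generating functions of rooted trees over a monoid algebra, and joins the trees into cycles with transfer matrices. A separate reduction, which picks canonical representatives of overlapping tuples, then handles higher arities.

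We prove the theorem in full without these constructions. Call the set of atoms that an element satisfies its profile, and let $n_q$ be the number of elements of profile $q$. The vector $\bn=(n_q)$ decides whether $\varphi$ holds. We show that the number of structures with a given vector $\bn$ is
\[
2^{\nu(n)}\,n!\;[\bz^{\bn}]\exp\Bigl(D(\bz)+\sum_{q,r}p(q,r)\,n_r z_q\Bigr),
\]
where $\nu(n)$ is the number of ground atoms, and the constants $p(q,r)$ and the polynomial $D$ depend only on $\varphi$. The linear term lets every element choose its image freely. The polynomial $D$ repairs the error that this makes on short cycles.

\citet{kuzelka2026} also proved that tractability is lost if one adds a second variable or a second function, using two different machine simulations. We obtain both results, with all their syntactic restrictions, from a single tiling problem.

Section~\ref{sec:background} sets up notation and states the two outside results that we use. Section~\ref{sec:onevar} presents the formula, and Section~\ref{sec:hardness} the hardness theorems. Sections~\ref{sec:discussion} and~\ref{sec:related} compare the arguments with earlier ones. The proofs are in Section~\ref{sec:proofs}; that of the main theorem is Section~\ref{sec:proofonevar}, which needs only Sections~\ref{sec:background} and~\ref{sec:onevar}.

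\section{Background}\label{sec:background}

\subsection{Structures and Fragments}

Vocabularies are finite and have no constants, functions are total, and $n\geq1$. The logic $\Cone$ has one variable $x$, equality, one unary function symbol $f$, arbitrary relation symbols, and the quantifiers $\exists$, $\forall$, $\exists^{=m}$ and $\exists^{\geq m}$. The logics $\FOtwo$ and $\FOfg$ have equality and only the ordinary quantifiers. The first has two variables and one unary function, and the second has one variable and two unary functions.

We assume that relation symbols have positive arity. Nullary symbols are removed by summing over their finitely many truth assignments. A \emph{ground atom} is an expression $R(a_1,\ldots,a_k)$ whose entries are domain elements. On $[n]$ there are $\nu(n)=\sum_R n^{\mathrm{arity}(R)}$ of them. By \emph{random relations} we mean that every ground atom is made true independently with probability $1/2$.

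\subsection{Counting Complexity}

The sentence is always fixed and $n$ is given in unary. The class $\PPone$ \citep{valiant1979} is the restriction of $\#\mathrm{P}$ to unary inputs, and hardness refers to polynomial-time Turing reductions. Guessing a structure and checking the sentence shows that $n\mapsto\FOMC(\varphi,n)$ is in $\PPone$ for every fixed first-order $\varphi$. Our hardness proofs start from the same machine as those of \citet{kuzelka2026}.

\begin{proposition}[{\citealp[Lemma~3.8]{beame2015}}]\label{prop:machine}
There is a nondeterministic multi-tape Turing machine $U$, running in linear time, whose number $\acc_U(n)$ of accepting branches on input $1^n$ is a $\PPone$-hard function of $n$.
\end{proposition}

\subsection{The Exponential Formula}

For variables $\bz=(z_q)$, write $[\bz^{\bn}]F$ for the coefficient of $\prod_q z_q^{n_q}$ in $F$. We use the exponential formula in the following form \citep[Chapter~II]{flajolet2009}. Let $g_\ell(\bz)$ be homogeneous of degree $\ell$, and give a partition of $[n]$ the weight $\prod_B g_{|B|}(\bz)$, the product being over its blocks. Then the total weight of all partitions of $[n]$ is $n!$ times the degree-$n$ part of $\exp(\sum_{\ell\geq1}g_\ell(\bz)/\ell!)$.

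\section{A Formula for the One-Variable Fragment}\label{sec:onevar}

\begin{theorem}[One-variable tractability; \citealp{kuzelka2026}]\label{thm:onevar}
Let $\varphi$ be a fixed sentence of $\Cone$, with relation symbols of any arities. Then $\FOMC(\varphi,n)$ can be computed in time polynomial in $n$.
\end{theorem}

Fix $d\geq1$ such that all terms of $\varphi$ are among $x,f(x),\ldots,f^d(x)$. From now on, an \emph{atom} is a relational atom or an equality built from these terms. The \emph{profile} of an element is the set of atoms true at it. Let $\Qc$ be the finite set of profiles that occur in finite structures. The \emph{census} of a structure is the vector $\bn=(n_q)_{q\in\Qc}$ that counts its elements of each profile.

An atom is \emph{anchored} if $x$ itself is one of its terms. Every other atom has the form $\alpha(f(x))$ for a unique atom $\alpha(x)$. For $q,r\in\Qc$, write $q\rightsquigarrow r$ if
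\[
\alpha(f(x))\in q\iff\alpha(x)\in r
\qquad\text{for every unanchored atom }\alpha(f(x)).
\]
In any structure, the profiles of $a$ and $f(a)$ are related in this way. Let $k(q)$ be the number of distinct ground atoms obtained by evaluating the anchored relational atoms at an element of profile $q$. This number is determined by the equalities in $q$.

\begin{definition}[Edge and cycle weights]\label{def:weights}
For $q,r\in\Qc$, put
\[
p(q,r)=
\begin{cases}
2^{-k(q)},&\text{if $q\rightsquigarrow r$ and $q$ contains no equality $x=f^j(x)$ with $j\geq1$},\\
0,&\text{otherwise}.
\end{cases}
\]
Let $w(q_1,\ldots,q_\ell)$ be the probability that, on the cycle $1\to2\to\cdots\to\ell\to1$ with random relations, every $i$ has profile $q_i$. Put
\begin{align*}
\delta(q_1,\ldots,q_\ell)&=w(q_1,\ldots,q_\ell)-p(q_1,q_2)\,p(q_2,q_3)\cdots p(q_\ell,q_1),\\
D(\bz)&=\sum_{\ell=1}^{2d}\frac1\ell\sum_{q_1,\ldots,q_\ell\in\Qc}\delta(q_1,\ldots,q_\ell)\,z_{q_1}\cdots z_{q_\ell}.
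\end{align*}
\end{definition}

One may read $p(q,r)$ as the probability that a new element, mapped by $f$ to an element of profile $r$, receives profile $q$. Then $\delta$ is the error made by treating every element of a cycle as if it were new. All these quantities are rational and independent of $n$.

\begin{theorem}[Census formula]\label{thm:census}
Let $\bn\in\mathbb N^{\Qc}$ have sum $n$, and put $u_q=\sum_{r}p(q,r)\,n_r$. The number of structures on $[n]$ with census $\bn$ is
\begin{equation}\label{eq:census}
2^{\nu(n)}\,n!\;[\bz^{\bn}]\exp\Bigl(D(\bz)+\sum_{q\in\Qc}u_qz_q\Bigr).
\end{equation}
\end{theorem}

Theorem~\ref{thm:onevar} follows by adding \eqref{eq:census} over the polynomially many censuses that satisfy $\varphi$. Both theorems are proved in Section~\ref{sec:proofonevar}.

\begin{remark}[Other quantifiers]
The sum may be taken over any set of censuses recognizable in time polynomial in $n$. This covers the thresholds depending on $n$ that \citet{kuzelka2026} allows, as well as modular counting and comparisons between numbers of witnesses. Appendix~\ref{sec:perm} treats the case where $f$ must be a permutation.
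\end{remark}

\subsection{Examples}

\begin{example}[Fixed points]
Take $d=1$ and no relation symbols. There are two profiles, $0$ for moved points and $1$ for fixed points. We have $p(0,r)=1$ and $p(1,r)=0$ for both $r$, and $D=z_1-z_0$. The number of functions with $j$ fixed points is therefore
\[
n!\,[z_0^{n-j}z_1^j]\exp\bigl(z_1+(n-1)z_0\bigr)=\binom nj(n-1)^{n-j}.
\]
\end{example}

\begin{example}[Why cycles longer than $d$ matter]
Take $d=1$ and
\[
\psi:=\forall x:\bigl(R(x,f(x))\wedge\neg R(f(x),x)\wedge\neg R(x,x)\bigr).
\]
This sentence says that all elements have one particular profile $q$, for which $p(q,q)=1/8$. The two elements of a $2$-cycle would make opposite demands on the same ground atom. So $w(q,q)=0$, although no equality of depth $1$ detects the cycle. Also $w(q)=0$, and \eqref{eq:census} gives
\[
\FOMC(\psi,n)=2^{n^2}n!\,[z^n]\exp\Bigl(\frac{(n-1)z}{8}-\frac{z^2}{128}\Bigr).
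\]
The first four values are $0,0,2,480$.
\end{example}

\section{Hardness from Square Tilings}\label{sec:hardness}

Number the directions right, down, left and up by $0,1,2,3\in\mathbb Z_4$. A \emph{tiling system} consists of a finite set $\Sigma$ of tiles, sets $B_i\subseteq\Sigma$, and relations $N_i\subseteq\Sigma^2$, where $N_{i+2}$ is the converse of $N_i$. A \emph{tiling} of a rectangular grid puts a tile on every cell, subject to the following rule for each cell, with tile $t$, and each direction $i$. If the cell has a neighbor in direction $i$, with tile $t'$, then $(t,t')\in N_i$; if it has none, then $t\in B_i$. Let $\tau(m)$ be the number of tilings of the $m\times m$ square.

\begin{lemma}[A hard tiling system]\label{lem:tiling}
There is a tiling system with the following properties.
\begin{itemize}
\item[(a)] Only squares have tilings.
\item[(b)] Every tile is black or white, and each $N_i$ relates only tiles of different colors.
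\item[(c)] The restriction of $\tau$ to odd arguments is $\PPone$-hard.
\end{itemize}
\end{lemma}

This is the usual tableau encoding, given in Section~\ref{sec:prooftiling}. What remains is to describe a square in each logic.

\subsection{Two Variables}

\begin{theorem}[Two-variable hardness; \citealp{kuzelka2026}]\label{thm:twovar}
For some fixed sentence $\Phi\in\FOtwo$, the function $n\mapsto\FOMC(\Phi,n)$ is $\PPone$-complete.
\end{theorem}

Here the cells are the pairs $(x,y)$, and $f$ steps along either coordinate. Section~\ref{sec:prooftwovar} shows that $\FOMC(\Phi,n)=n!\,\tau(n)$.

\subsection{Two Functions}

\begin{theorem}[Two-function hardness; \citealp{kuzelka2026}]\label{thm:twofun}
For some fixed universal sentence $\Xi\in\FOfg$, with no constants and with unary relation symbols only, the function $n\mapsto\FOMC(\Xi,n)$ is $\PPone$-complete.
\end{theorem}

Here an element is a cell together with a direction in which it faces. The function $g$ turns, and $f$ steps forward. Local equations also allow grids that close up into cylinders or tori, but by (b) these have an even number of cells. Connected models with an odd number of cells are therefore tiled squares. The proof is in Section~\ref{sec:prooftwofun}.

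\section{Discussion}\label{sec:discussion}

Two changes account for the shorter proof of Theorem~\ref{thm:onevar}. First, we fix the whole census before choosing $f$. An element can then pick its image without regard to the shape of the functional digraph, and trees and long cycles need no separate treatment. Second, a ground atom is charged to the element at which it is anchored. Outside short cycles this element is unique, so higher arities need no reduction.

The gain is in the proof and not in the running time. We sum over all censuses, so the degree of our polynomial bound grows with $|\Qc|$. The algorithm of \citet{kuzelka2026} keeps only capped counts and avoids this growth when the thresholds are constants.

In the two-function hardness proof, we let the domain be quadratically larger than the running time. A whole tableau then fits into the structure, and tape contents need not be reconstructed from the history of the heads. We do not revisit the reduction from unlabeled to labeled counting in \citet{kuzelka2026}, which is independent of the results here and already has a short proof.

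\section{Related Work}\label{sec:related}

Theorems~\ref{thm:onevar}, \ref{thm:twovar} and~\ref{thm:twofun}, and the tractability statement in the appendix, are due to \citet{kuzelka2026}. We know of no other earlier proofs. Profiles, the relation $\rightsquigarrow$, and the inside-out evaluation of quantifiers come from that paper, although its profiles contain only unary predicates and equalities. Our hardness proofs borrow from it the cyclic successor, the recurrence for connected models, and the idea of excluding unwanted cycles by parity. The four directions of a cell act as the layers in its compression of several functions into two, which goes back to \citet{durand1998}. None of its lemmas is assumed here.

Summing over the numbers of elements of each type is the standard method for two-variable model counting \citep{vandenbroeck2011,beame2015}. \citet{kuusisto2018} extended it to a functionality axiom, without nested terms. Counting colored functions by a product and cancelling cycles with signs is familiar from combinatorial proofs of multivariable Lagrange inversion \citep{gessel1987,goulden1997}. \citet{jez2026} recently used signed marked cycles for a satisfiability problem in two-variable logic. Our contribution to Theorem~\ref{thm:onevar} is the factorization in Lemma~\ref{lem:product}, which lets this classical device apply to the whole fragment, and the resulting formula.

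Tiling problems go back to \citet{wang1961}. \citet{kuang2025} derived a $\PPone$-hard tiling problem from Proposition~\ref{prop:machine} and applied it to two-variable logic with two linear orders; see also \citet{toth2026}. Their problem prescribes the first row as part of the input. Lemma~\ref{lem:tiling} is a variant in which the size of the square is the only input.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of the Tractability Theorem}\label{sec:proofonevar}

A \emph{coloring} is a map $c:[n]\to\Qc$, and its census counts the elements of each color. A directed cycle is \emph{short} if its length is at most $2d$. Given $c$ and a short cycle $C=(a_1,\ldots,a_\ell)$ on elements of $[n]$, write $w(C)$ and $\delta(C)$ for the values of $w$ and $\delta$ at $(c(a_1),\ldots,c(a_\ell))$. They do not depend on where the cycle starts.

\begin{lemma}[Factorization]\label{lem:product}
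Fix $f:[n]\to[n]$ and a coloring $c$. Call an element \emph{ordinary} if it lies on no short cycle of $f$. With random relations, the probability that every $a$ has profile $c(a)$ is
\begin{equation}\label{eq:product}
P(f,c)=\prod_{C\text{ short cycle of }f}w(C)\prod_{a\text{ ordinary}}p\bigl(c(a),c(f(a))\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Say that an atom is \emph{correct} at $a$ if it is true at $a$ exactly when it belongs to $c(a)$. For a short cycle $C$, let $E_C$ be the event that all atoms are correct at all elements of $C$. Since $C$ is closed under $f$, we have $\Pr[E_C]=w(C)$. For an ordinary $a$, let $E_a$ be the event that all anchored atoms are correct at $a$.

If a factor in \eqref{eq:product} is zero, the required event is impossible. Indeed, actual profiles satisfy $\rightsquigarrow$ along every edge, and $x=f^j(x)$ is false at ordinary elements for $1\leq j\leq d$. So assume that all factors are nonzero. Then $c(a)\rightsquigarrow c(f(a))$ for ordinary $a$, and hence
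\[
\alpha(f(x))\text{ is correct at }a\iff\alpha(x)\text{ is correct at }f(a).
\]
By induction on the least exponent of $f$ among the terms of an atom, all atoms are correct everywhere if and only if all the events $E_C$ and $E_a$ occur.

Equalities do not depend on the random relations. They are correct on short cycles because $w(C)\neq0$. The anchored ones are correct at ordinary elements because $p(c(a),c(f(a)))\neq0$. By the same induction, all equalities are correct everywhere. At an ordinary $a$, the anchored relational atoms therefore evaluate to exactly $k(c(a))$ ground atoms. Being the profile of some element, $c(a)$ prescribes a single truth value for each of them. Thus
\[
\Pr[E_a]=2^{-k(c(a))}=p\bigl(c(a),c(f(a))\bigr).
\]

Finally, the events are independent, because they depend on disjoint sets of ground atoms. The event $E_C$ uses ground atoms with all entries in $C$. The event $E_a$ uses ground atoms that contain $a$ and have all entries among $a,f(a),\ldots,f^d(a)$. Such a ground atom is not used by any $E_C$, since $a\notin C$. If it were used by $E_b$ with $b\neq a$, we would have $b=f^i(a)$ and $a=f^j(b)$ with $1\leq i,j\leq d$, and $a$ would lie on a short cycle.
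\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:census}]
The required number is $2^{\nu(n)}\sum_c\sum_fP(f,c)$, where $c$ runs over the colorings with census $\bn$. Fix such a $c$. Substitute
\[
w(C)=\delta(C)+\prod_{a\in C}p\bigl(c(a),c(f(a))\bigr)
\]
into \eqref{eq:product} and expand, marking the cycles at which $\delta(C)$ is chosen. This gives
\begin{equation}\label{eq:marked}
P(f,c)=\sum_{\Mc}\ \prod_{C\in\Mc}\delta(C)\prod_{a\notin\bigcup\Mc}p\bigl(c(a),c(f(a))\bigr),
\end{equation}
where $\Mc$ runs over the sets of short cycles of $f$.

Now sum over $f$, choosing $\Mc$ first. It can be any set of disjoint short directed cycles on elements of $[n]$. It determines $f$ on $\bigcup\Mc$ and leaves every other value $f(a)$ free. Since $\sum_{b\in[n]}p(c(a),c(b))=u_{c(a)}$, we obtain
\begin{equation}\label{eq:free}
\sum_fP(f,c)=\sum_{\Mc}\ \prod_{C\in\Mc}\delta(C)\prod_{a\notin\bigcup\Mc}u_{c(a)}.
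\end{equation}

It remains to sum over $c$. Hold the numbers $u_q$ fixed, and let $z_q$ mark the elements of color $q$. A pair $(c,\Mc)$ is a partition of $[n]$ into blocks, each carrying one of two structures: an unmarked element of some color $q$, with weight $u_qz_q$, or a colored short cycle $C$, with weight $\delta(C)\prod_{a\in C}z_{c(a)}$. There are $\ell!/\ell$ directed cycles on $\ell$ given elements, so the exponential generating function of one block is
\[
G(\bz)=D(\bz)+\sum_qu_qz_q.
\]
By the exponential formula, the sum of \eqref{eq:free} over the colorings with census $\bn$ is $n!\,[\bz^{\bn}]\exp G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onevar}]
The truth of $\varphi$ can be read off the census in polynomial time. Since there is only one variable, every quantified subformula is a sentence, and we evaluate these from the inside out. Once the inner ones are replaced by truth values, the scope of a quantifier is a Boolean combination of atoms. Its number of witnesses is then a sum of entries $n_q$.

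Hence $\FOMC(\varphi,n)$ is the sum of \eqref{eq:census} over at most $(n+1)^{|\Qc|}$ censuses, which we can list. For each of them,
\[
[\bz^{\bn}]\exp G=\sum_{j=0}^n\frac{[\bz^{\bn}]\,G^j}{j!}.
\]
The polynomial $G$ has a fixed number of variables and degree at most $2d$. Its coefficients have a fixed common denominator and numerators of size $O(n)$. So $G,G^2,\ldots,G^n$ have polynomially many terms, with coefficients of $O(n\log n)$ bits, and repeated multiplication computes them in polynomial time. The factor $2^{\nu(n)}n!$ also has polynomially many bits.
\end{proof}

\subsection{A Common Tiling System}\label{sec:prooftiling}

\begin{proof}[Proof of Lemma~\ref{lem:tiling}]
Take $U$ from Proposition~\ref{prop:machine}, with the usual conventions. The tapes are one-way infinite, and the heads start on the first cells and never leave their tapes. A rule reads and writes on all tapes and moves each head by at most one cell. Choose an even $\kappa$ such that $U$ halts within $\kappa n$ steps on $1^n$, and let $U$ idle deterministically after accepting.

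Let $V$ run $U$ with two extra tapes. The \emph{clock tape} starts with a copy of the input, and its head advances once every $\kappa$ steps. The head of the \emph{diagonal tape} advances at every step. When the clock head reaches a blank, the simulation stops. If $U$ has accepted, $V$ then makes one \emph{final} step, which moves no head, and halts. Thus exactly $\acc_U(n)$ branches of $V$ on $1^n$ end in a final step. Each has $m=\kappa n+1$ steps, keeps all heads within the first $m$ cells, and leaves the diagonal head on cell $m$.

The rows of a tiling will be the steps of $V$, and the columns will be tape positions. A tile records a color and a rule of $V$. For each tape, it records the symbol before the step and two bits, saying whether the head is at this position before and after the step. It also records which borders of the grid its cell lies on. The sets $B_i$ and relations $N_i$ can force this last record to be truthful, so conditions may refer to it. We impose the following.
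\begin{enumerate}
\item All tiles of a row carry the same rule. Where a before-bit is set, the symbol is the one that the rule reads on that tape. On each tape, the after-bits are the before-bits shifted as the rule prescribes, with no set bit entering or leaving the row.
\item The rule of a tile starts in the state in which the rule of the tile above ends. Its before-bits are the after-bits of that tile. Its symbols are those of that tile, overwritten by that tile's rule where that tile's before-bit is set.
\item In the top row, the rule starts in the initial state, and the before-bits are set exactly in the first column. The input and clock tapes hold the same word, which starts with $1$, consists of $1$s and blanks, and has no $1$ directly after a blank. The other tapes are blank.
\item In the bottom row, the rule is final, and the diagonal head is in the last column.
\item Neighbors have different colors, and the top left tile is black.
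\end{enumerate}
Each condition is a conjunction of constraints on one tile or two adjacent tiles. They therefore define a tiling system, and it satisfies (b).

By induction on the rows, a tiling records a branch of $V$, on some input $1^n$, that ends in a final step. So it has $\kappa n+1$ rows, and the diagonal head forces it to have $\kappa n+1$ columns. This proves (a). Conversely, every such branch is recorded by exactly one tiling. Hence $\tau(\kappa n+1)=\acc_U(n)$, which proves (c).
\end{proof}

We fix this tiling system for the rest of the section. Membership in $\PPone$ was noted in Section~\ref{sec:background}, so only hardness needs proof.

\subsection{Proof of Two-Variable Hardness}\label{sec:prooftwovar}

\begin{proof}[Proof of Theorem~\ref{thm:twovar}]
Use a unary predicate $\Max$ and a binary predicate $\preceq$. Require $\exists x:\Max(x)$ and, for all $x$ and $y$,
\begin{gather}
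f(x)=f(y)\Rightarrow x=y,\qquad\bigl(\Max(x)\wedge\Max(y)\bigr)\Rightarrow x=y,\label{ax:perm}\\
x\preceq y\Leftrightarrow\bigl(x=y\vee(\neg\Max(x)\wedge f(x)\preceq y)\bigr),\label{ax:rec}\\
f(x)\preceq x\Rightarrow\Max(x).\label{ax:acyc}
\end{gather}
By \eqref{ax:perm}, $f$ is a permutation and exactly one element satisfies $\Max$. Suppose that some cycle avoids this element, and let $y$ lie on that cycle. Walking backwards from $y\preceq y$ with \eqref{ax:rec} gives $f(y)\preceq y$, contrary to \eqref{ax:acyc}. So $f$ is a single cycle $a_1\to\cdots\to a_n\to a_1$ with $\Max(a_n)$. By downward induction on $i$, axiom \eqref{ax:rec} then holds exactly when $\preceq$ is the order $a_i\preceq a_j\Leftrightarrow i\leq j$. This order satisfies \eqref{ax:acyc}. The axioms thus have exactly $n!$ models on $[n]$.

Add binary predicates $T_t$ for $t\in\Sigma$. Require that exactly one of them holds at each pair, and write $\tile(x,y)$ for its index. Finally require, for all $x$ and $y$,
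\begin{align*}
\neg\Max(x)&\Rightarrow\bigl(\tile(x,y),\tile(f(x),y)\bigr)\in N_0,\\
\neg\Max(y)&\Rightarrow\bigl(\tile(x,y),\tile(x,f(y))\bigr)\in N_1,\\
\Max(x)&\Rightarrow\tile(x,y)\in B_0\wedge\tile(f(x),y)\in B_2,\\
\Max(y)&\Rightarrow\tile(x,y)\in B_1\wedge\tile(x,f(y))\in B_3.
\end{align*}
The conclusions are Boolean combinations of atoms in the predicates $T_t$. They say that $(i,j)\mapsto\tile(a_i,a_j)$ is a tiling. The conjunction $\Phi$ of all these axioms is in $\FOtwo$ and satisfies $\FOMC(\Phi,n)=n!\,\tau(n)$. Lemma~\ref{lem:tiling}(c) completes the proof.
\end{proof}

\subsection{Proof of Two-Function Hardness}\label{sec:prooftwofun}

Use unary predicates $P_{t,i}$ for $t\in\Sigma$ and $i\in\mathbb Z_4$. The sentence $\Xi$ says that every $x$ satisfies exactly one of them, whose indices we write as $\tile(x)$ and $\dir(x)$, and that
\begin{gather}
g^4(x)=x,\qquad\tile(g(x))=\tile(x),\qquad\dir(g(x))=\dir(x)+1,\label{ax:turn}\\
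\dir(f(x))=\dir(x),\qquad f(x)\neq x\Rightarrow fg^2f(x)=g^2(x),\qquad fg^3fg(x)=g^3fgf(x),\label{ax:step}\\
f(x)=x\Rightarrow\tile(x)\in B_{\dir(x)},\qquad f(x)\neq x\Rightarrow\bigl(\tile(x),\tile(f(x))\bigr)\in N_{\dir(x)}.\label{ax:tile}
\end{gather}
Juxtaposition denotes composition. The statements about $\tile$ and $\dir$ are Boolean combinations of atoms in the predicates $P_{t,i}$, so $\Xi$ has the form required by Theorem~\ref{thm:twofun}. A structure is \emph{connected} if the graph with edges $\{a,f(a)\}$ and $\{a,g(a)\}$ is connected.

A tiling $\theta$ of a rectangle gives a connected model $A_\theta$. Its elements are the pairs $(v,i)$ of a cell and a direction, and $(v,i)$ satisfies $P_{\theta(v),i}$. The functions are
\begin{equation}\label{eq:coords}
g(v,i)=(v,i+1),\qquad f(v,i)=(s_i(v),i),
\end{equation}
where $s_i(v)$ is the neighbor of $v$ in direction $i$, or $v$ itself if there is none.

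\begin{lemma}[Odd models are rectangles]\label{lem:grid}
If $k$ is odd, every connected model of $\Xi$ with $4k$ elements is isomorphic to some $A_\theta$.
\end{lemma}

\begin{proof}
By \eqref{ax:turn}, every orbit of $g$ has one tile and exactly one element of each direction. Call these $k$ orbits cells. Since $f$ preserves directions, \eqref{eq:coords} holds for certain maps $s_0,\ldots,s_3$ on the cells. The rest of \eqref{ax:step} says that
\[
s_i(v)\neq v\Rightarrow s_{i+2}(s_i(v))=v,
\qquad
s_is_{i+1}=s_{i+1}s_i.
\]
By the first property, the arcs $v\to s_0(v)$ with $s_0(v)\neq v$ split the cells into directed paths and cycles, which $s_2$ traverses backwards. Call these \emph{rows}, and define \emph{columns} from $s_1$ in the same way. By \eqref{ax:tile} and Lemma~\ref{lem:tiling}(b), a row or column that is a cycle has even length.

Let $j\in\{1,3\}$. Since $s_j$ commutes with $s_0$ and $s_2$, it maps each row into a row, and it fixes either all cells of a row or none. Suppose that it moves the cells of a row $X$, into a row $Y$. Then $s_{j+2}$ moves some cell of $Y$ into $X$, and hence moves all of them into $X$. The two maps are mutually inverse, so $s_j$ is an isomorphism from $X$ onto $Y$. By connectivity, all rows have the same length $\ell$. As $\ell$ divides $k$, it is odd, and all rows are paths.

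The maps $s_1$ and $s_3$ now preserve the position of a cell in its row. By connectivity, the first cells of the rows form a single column. Its length $k/\ell$ is odd, so it is a path as well. Number the rows along this path, and name each cell by its row and its position in that row. In these coordinates the $s_i$ are the steps of a rectangle, and \eqref{ax:tile} says that the tiles form a tiling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twofun}]
Let $K_n$ be the number of connected models of $\Xi$ on $[n]$, and let $m$ be odd. By Lemmas~\ref{lem:grid} and~\ref{lem:tiling}(a), the connected models with $4m^2$ elements are the copies of the structures $A_\theta$, where $\theta$ tiles the $m\times m$ square. An isomorphism between two such structures preserves directions and commutes with the steps. It therefore fixes the top left cell and then every cell, so it is the identity. Thus the $A_\theta$ are rigid and pairwise nonisomorphic, and
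\[
K_{4m^2}=(4m^2)!\;\tau(m).
\]

Put $M_n=\FOMC(\Xi,n)$ and $M_0=1$. Since $\Xi$ is universal and has one variable, it holds in a structure exactly when it holds in every connected component. Sorting the models by the component of the element $1$ gives
\[
M_n=K_n+\sum_{j=1}^{n-1}\binom{n-1}{j-1}K_jM_{n-j}.
\]
From the oracle values $M_1,\ldots,M_{4m^2}$ we compute $K_1,\ldots,K_{4m^2}$ in turn, and then $\tau(m)$. All these numbers have polynomially many bits. Lemma~\ref{lem:tiling}(c) completes the proof.
\end{proof}

\appendix

\section{Counting Permutations}\label{sec:perm}

\citet{kuzelka2026} showed that Theorem~\ref{thm:onevar} remains true when only bijective $f$ are counted. This also follows from \eqref{eq:marked}.

\begin{proposition}[Census formula for permutations]
The number of structures on $[n]$ with census $\bn$ in which $f$ is a permutation is
\[
2^{\nu(n)}\,n!\sum_{\mathbf 0\leq\bm\leq\bn}H(\bm)\,[\bz^{\bn-\bm}]\exp D(\bz),
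\qquad
H(\bm)=[\bz^{\bm}]\prod_q\Bigl(\sum_rp(q,r)z_r\Bigr)^{m_q}.
\]
Hence the models of a fixed $\varphi\in\Cone$ with bijective $f$ can be counted in polynomial time.
\end{proposition}

\begin{proof}
Sum \eqref{eq:marked} over permutations $f$, again choosing $\Mc$ first. Now $f$ must permute the unmarked elements. Let $\bm$ be their census, and put $\bm!=\prod_qm_q!$. On these elements $c\circ f$ can be any coloring with census $\bm$, and each such coloring arises from $\bm!$ permutations. The last product in \eqref{eq:marked} therefore sums to $\bm!\,H(\bm)$. By the exponential formula, the pairs $(c,\Mc)$ with census $\bn$ and unmarked census $\bm$, weighted by $\prod_{C\in\Mc}\delta(C)$, have total weight $(n!/\bm!)\,[\bz^{\bn-\bm}]\exp D$. Multiplying and summing over $\bm$ gives the formula. It is evaluated as in the proof of Theorem~\ref{thm:onevar}.
\end{proof}

\end{document}
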